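\documentclass[]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\OCA}{\mathsf{OCA}_{T}}
\newcommand{\ARS}{\mathsf{OCA}_{ARS}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sle}{\preceq_\sigma}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\gen}{gen}

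\begin{document}

\title{Open Colorings and the Lattice of Real Order Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E35, Secondary 03E05, 03E50, 03E57, 06A05}
\keywords{Baumgartner's Axiom, Open Coloring Axiom, Martin's Axiom, $\aleph_1$-dense sets, P-ideal dichotomy}

\begin{abstract}
We determine the partial orders of size at most $\aleph_1$ that can be, under $\MA+\OCA$, the embeddability order of the homogeneous $\aleph_1$-dense sets of reals. They are exactly the scattered complete lattices in which every element is a join of $\sigma$-prime elements. This strengthens Notaro's theorem that $\MA+\OCA$ implies neither Baumgartner's Axiom nor $\mathsf{OCA}_{ARS}$. The one-element lattice yields a model of $\MA+\OCA+\BA$ where $\ARS$ fails. Given a supercompact cardinal, all our models can also be made to satisfy the P-ideal Dichotomy and the Mapping Reflection Principle.
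\end{abstract}

\maketitle

\section{Introduction}

We write $\OCA$ for the Open Coloring Axiom of Todor\v{c}evi\'{c} \cite{Tod89}:\vspace{0.5em}

\begin{center}
\begin{minipage}{\dimexpr\linewidth-5em}
An open graph on a separable metrizable space is either countably chromatic or has an uncountable clique.\vspace{0.5em}
\end{minipage}
\end{center}

Two older principles are closely related to it. Baumgartner's Axiom ($\BA$) says that there is only one $\aleph_1$-dense set of reals up to order-isomorphism \cite{Bau}. The axiom $\ARS$ of Abraham, Rubin, and Shelah \cite{ARS} says that, for any continuous coloring of the pairs of a separable metrizable space of size $\aleph_1$ with finitely many colors, the space is a countable union of monochromatic sets. All three follow from $\mathsf{PFA}$.

Farah \cite{Far} showed that $\OCA$ does not imply $\BA$, and Moore \cite{MooOCA} showed that it does not imply $\ARS$. Answering a question from \cite{Far}, Notaro \cite{Not} recently built a model of $\MA+\OCA$ in which both $\BA$ and $\ARS$ fail. The two failures have a common cause, a nonstationarily $2$-entangled sequence, whose range is not isomorphic to its reverse. It is then natural to ask whether the two failures can be separated and, more generally, in which ways $\BA$ can fail under $\MA+\OCA$.

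A measure for the failure of $\BA$ was introduced in \cite{ARS}. Let $K^H$ be the set of order types of homogeneous $\aleph_1$-dense sets of reals, ordered by embeddability and equipped with the involution given by reversal. Under $\MA$ this is a partial order, and it has a single element exactly when $\BA$ holds (Section~\ref{sec:hom}). Abraham, Rubin, and Shelah described the finite possibilities for $K^H$ under $\MA$ alone in terms of finite distributive lattices. We show that $\OCA$ is compatible with a wide range of finite and infinite structures.

A \emph{P-space} is a topological space in which countable unions of closed sets are closed; no separation axiom is assumed. We let $\Cl(T)$ be the lattice of closed subsets of $T$. In a forcing extension, $T$ carries the topology generated by the old one.

\begin{theorem}\label{thm:main}
Let $T$ be a P-space of cardinality and weight at most $\aleph_1$, with an involutive homeomorphism. There is a proper forcing extension in which $\MA+\OCA$ holds, $\ARS$ fails, and $K^H\cong\Cl(T)$ as partial orders with involution.

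If there is a supercompact cardinal, the extension can be chosen to satisfy also the forcing axioms for Y-proper posets and for proper posets that add no reals.
\end{theorem}

The last two forcing axioms imply, respectively, the P-ideal Dichotomy $\mathsf{PID}$ \cite[Section~4]{CZ} and the Mapping Reflection Principle $\mathsf{MRP}$ \cite{MooMRP}. The forcing axiom for Y-proper posets \cite{CZ} and the theory $\MA+\mathsf{PID}$ \cite{GT} were each known not to imply $\BA$, but $\OCA$ fails in the models that show this.

Theorem~\ref{thm:main} accounts for every possibility with at most $\aleph_1$ types. An element $p\neq 0$ of a complete lattice is \emph{$\sigma$-prime} if $p\le\bigvee_{n<\omega}a_n$ implies $p\le a_n$ for some $n$. A partial order is \emph{scattered} if it has no chain isomorphic to $\Q$.

\begin{theorem}\label{thm:char}
Let $L$ be a partial order of size at most $\aleph_1$ with an involutive automorphism. The following are equivalent:
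\begin{enumerate}[label=\textup{(\alph*)}]
\item some $\omega_1$-preserving forcing extension satisfies $\MA+\OCA$ and $K^H\cong L$;
\item $L$ is a scattered complete lattice, and each of its elements is a join of $\sigma$-prime elements.
\end{enumerate}
In \textup{(a)} one may require in addition that $\ARS$ fail.
\end{theorem}

So the finite possibilities are precisely the finite distributive lattices with involution. The discrete space with two points, exchanged by the involution, gives back Notaro's conclusion, including the non-reversible set. The empty space, the ordinals $\alpha\le\omega_1$ with their initial segments as closed sets, and the discrete space $\omega$ give the following.

\begin{corollary}\label{cor:intro}
Each of the following is consistent with $\MA+\OCA+\neg\ARS$ relative to $\mathsf{ZF}$:
\begin{enumerate}
\item $\BA$ holds;
\item $|K^H|=\lambda$, for any given $\lambda\in\{2,3,\dots,\aleph_0,\aleph_1,\aleph_2\}$.
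\end{enumerate}
Relative to a supercompact cardinal, one can add $\mathsf{PID}+\mathsf{MRP}$.
\end{corollary}

Since $\MA+\OCA+\ARS$ implies $\BA$ (Corollary~\ref{cor:ARSBA}), item (1) settles how $\BA$ and $\ARS$ are related over $\MA+\OCA$. We do not characterize $K^H$ when it has more than $\aleph_1$ elements, and the continuum is $\aleph_2$ in all our models.

Section~\ref{sec:prel} collects notation and basic lemmas. In Section~\ref{sec:main} we prove the first part of Theorem~\ref{thm:main}. We follow the plan of \cite{Not}: a property formulated with the nonstationary ideal is preserved along a finite support iteration, and $\MA$ is obtained by the explicit contradiction method of Abraham and Shelah \cite{AS}. The main new step is Proposition~\ref{prop:embed}, which adds every embedding that this property does not forbid. Section~\ref{sec:converse} proves Theorem~\ref{thm:char}, and Section~\ref{sec:pfa} proves the second part of Theorem~\ref{thm:main}.

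\section{Preliminaries}\label{sec:prel}

\subsection{Notation and Terminology}
A \emph{map} is a partial function from $\R$ to $\R$, identified with its graph. \emph{Increasing} and \emph{decreasing} are meant in the strict sense. We also call such maps \emph{$1$-monotone} and \emph{$(-1)$-monotone}, respectively. A subset of $\R^2$ is \emph{$\sigma$-increasing} if it is a countable union of increasing maps. We use $\ARS$ only through its consequence that every injective map of size $\aleph_1$ is a countable union of monotone maps.

Spaces on which relations are considered are subspaces of the Hilbert cube, up to homeomorphism, and come with an enumerated countable base. A graph is a symmetric irreflexive relation. If $G\subseteq S^2$ is open, a set $A\subseteq S$ is \emph{$G$-free} if $A^2\cap G=\emptyset$. The closure of a $G$-free set is $G$-free. Products of relations are taken coordinatewise.

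For $s\in\{\pm1\}$ let $\Gamma_s$ be the open graph on $\R^2$ given by
\[
z\mathrel{\Gamma_s}z'\iff s\,(z_0-z'_0)(z_1-z'_1)>0.
\]
Its cliques are the $s$-monotone maps. For $R\subseteq\R^2$, let $R^\circ$ be the set of those points of $R$ that share neither coordinate with another point of $R$.

\begin{lemma}\label{lem:weak}
Let $R$ be $\Gamma_{-s}$-free. Then $R^\circ$ is an $s$-monotone map, and only countably many horizontal or vertical lines meet $R$ more than once. In particular, $f\setminus R^\circ$ is countable for every injective map $f\subseteq R$.
\end{lemma}
\begin{proof}
The first assertion is immediate. The vertical sections of $R$ with at least two points span pairwise disjoint open intervals, and so do the horizontal ones.
\end{proof}

Thus, if $f\subseteq Z\subseteq\R^2$ is $s$-monotone, then
\begin{equation}\label{eq:code}
\text{$(\overline f\cap Z)^\circ$ is $s$-monotone and contains all but countably many points of $f$.}
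\end{equation}
This map is definable from $Z$ and a real coding the closure $\overline f$.

\subsection{Homogeneous Sets}\label{sec:hom}
A set of reals of size $\aleph_1$ is \emph{$\aleph_1$-dense} if it has no endpoints and has $\aleph_1$ points between any two of its points. By an \emph{interval} of such a set $X$ we mean a set $X\cap(x,x')$ with $x<x'$ in $X$. We call $X$ \emph{homogeneous} if it is isomorphic to each of its intervals. The reverse of $X$ is $-X$.

For $X,Y\subseteq\R$, write $X\preceq Y$ if $X$ order-embeds into $Y$. Write $X\sle Y$ if $X$ is a countable union of sets that order-embed into $Y$. This is a quasi-order. By \eqref{eq:code}, it is not changed by forcings that add no reals. Let $\mathcal L$ be the partial order of the $\sle$-equivalence classes $[X]$ of sets of size $\aleph_1$, with the involution $[X]\mapsto[-X]$. The next lemma is in essence from \cite{ARS}.

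\begin{lemma}\label{lem:MA}
Assume $\MA$. Then $X\mapsto[X]$ induces an isomorphism from $K^H$ onto $\mathcal L$. Moreover, $\BA$ holds if and only if $|\mathcal L|=1$.
\end{lemma}
\begin{proof}
Let $X,Y$ be $\aleph_1$-dense, and suppose that $X\sle J$ for every interval $J$ of $Y$. There is a countable family $\mathcal F$ of increasing maps contained in $X\times Y$ such that every $x\in X$ is sent into every interval of $Y$ by some member of $\mathcal F$. Consider the poset of finite increasing maps contained in $\bigcup\mathcal F$. For each point of a condition, record a member of $\mathcal F$ and a rational box containing it, choosing the boxes with pairwise disjoint projections. Conditions with the same record are compatible, so the poset is ccc. Any $x\in X$ can be added to the domain of a condition. Hence $X\preceq Y$.

If also $Y\sle I$ for every interval $I$ of $X$, we can enlarge $\mathcal F$ so that any $y\in Y$ can be added to the range. Then $X\cong Y$.

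It follows that, for homogeneous sets, $\sle$ coincides with $\preceq$ and $\sle$-equivalence with isomorphism. It also follows that $|\mathcal L|=1$ implies $\BA$. Finally, if $|X|=\aleph_1$, then $X+\Q$ is $\aleph_1$-dense and $\sle$-equivalent to $X$. Rational translations show that $X+\Q\sle J$ for each of its intervals $J$, so it is homogeneous. This gives surjectivity and the remaining implication.
\end{proof}

\subsection{Generic Points}
A \emph{model} is a countable elementary submodel of some $H(\theta)$, with $\theta\ge\aleph_2$ regular, that contains the spaces and relations under discussion. Finite index sets are tacitly identified with integers. The arguments of this subsection are a form of the duplication arguments of \cite{AS,ARS,Tod89}.

Let $G\subseteq S^2$ be open. A point $u\in S$ is \emph{$G$-generic over $M$} if it lies in no $G$-free set $A\in M$. It suffices to consider closed $A$, so this notion depends only on the reals of $M$. For example, every real outside $M$ is both $<$-generic and $>$-generic over $M$. For a finite set $E$ and $\varepsilon:E\to\{\pm1\}$, define a relation on $\R^E$ by
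\[
v<_\varepsilon w\iff \varepsilon(e)(w_e-v_e)>0\text{ for all }e\in E.
\]

\begin{lemma}\label{lem:generic}
Let $u$ be $G$-generic over $M$.
\begin{enumerate}
\item If $M\prec N$ are models, $u\in N$, and $v$ is $G'$-generic over $N$, where $G'\in M$, then $(u,v)$ is $(G\times G')$-generic over $M$.
\item If $x$ is a finite tuple of reals, none of which is in $M$, then $(u,x)$ is $(G\times{<_\varepsilon})$-generic over $M$ for some $\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(u,v)\in A\in M$. The section $A_u$ is in $N$ and contains $v$. So it meets both sides of some basic open rectangle $U\times U'\subseteq G'$. The set of $w$ such that $A_w$ meets both $U$ and $U'$ is in $M$ and contains $u$. It therefore contains a $G$-related pair, which extends to a $(G\times G')$-related pair in $A$.

(2) Otherwise, by intersecting finitely many sets, we get $A\in M$ that contains $(u,x)$ and is $(G\times{<_\varepsilon})$-free for every $\varepsilon$. Let $A'$ be its projection to the first factor. The points of $A'$ that are not $G$-related, in either direction, to a point of $A'$ form a $G$-free set in $M$. Hence $u$ is related in some direction to a point of $A'$, and so to all points of a basic open set $U$ meeting $A'$. Pick $(w,x')\in A\cap M$ with $w\in U$. The tuples $x$ and $x'$ differ in every coordinate. So $(u,x)$ and $(w,x')$, in some order, are $(G\times{<_\varepsilon})$-related for some $\varepsilon$, a contradiction.
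\end{proof}

For finite $E\subseteq\R\setminus M$, call $\varepsilon:E\to\{\pm1\}$ \emph{admissible over $M$} if the tuple $\langle e\mid e\in E\rangle$ is $<_\varepsilon$-generic over $M$. If $\varepsilon$ is admissible, so is $-\varepsilon$. By Lemma~\ref{lem:generic}(2), an admissible function, including the empty one, has an admissible extension to any larger finite subset of $\R\setminus M$.

\begin{lemma}\label{lem:pair}
Let $x,y\in\R\setminus M$ and $s\in\{\pm1\}$. Either some $s$-monotone map in $M$ sends $x$ to $y$, or some admissible $\varepsilon$ on $\{x,y\}$ has $\varepsilon(x)\varepsilon(y)=-s$.
\end{lemma}
\begin{proof}
If $x=y$, the first alternative holds for $s=1$ and the second for $s=-1$. Suppose that $x\neq y$ and the second alternative fails. Then $(x,y)$ lies in a $\Gamma_{-s}$-free $R\in M$. The countably many exceptional lines of Lemma~\ref{lem:weak} belong to $M$, so $(x,y)\in R^\circ$.
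\end{proof}

\section{Main result}\label{sec:main}

Fix $T$ as in Theorem~\ref{thm:main}, with involution $p\mapsto p^*$. We may assume that $T\subseteq\omega_1$. Fix a base $\cB$ for the closed sets that has size at most $\aleph_1$, contains $\emptyset$ and $T$, and is closed under $*$. For $p\in T$ let
\[
\cB_p=\{b\in\cB\mid p\notin b\}.
\]
As $T$ is a P-space, any countably many members of $\cB_p$ are contained in a single one. Since $|\cB|\le\aleph_1$, this stays true in every $\omega_1$-preserving extension. There, $\Cl(T)$ consists of the intersections of members of $\cB$.

\begin{definition}\label{def:system}
An \emph{anchor system} consists of pairwise distinct positive reals $a_\delta,a'_\delta$ ($\delta<\omega_1$) and pairwise disjoint stationary sets $S_p\subseteq\omega_1$ ($p\in T$). For $c\subseteq T$ let
\[
X_c=\{\pm a'_\delta\mid\delta<\omega_1\}\cup\bigcup_{p\in c}\{a_\delta\mid\delta\in S_p\}\cup\bigcup_{p^*\in c}\{-a_\delta\mid\delta\in S_p\}.
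\]
A \emph{test} is a pair $(Z,s)$ of one of two kinds:
\begin{enumerate}[label=(\roman*)]
\item $Z=\{(a_\delta,a'_\delta)\mid\delta<\omega_1\}$ and $s=\pm1$;
\item $Z=\{a_\delta\mid\delta\in S_p\}\times X_b$ and $s=1$, where $p\in T$ and $b\in\cB_p$.
\end{enumerate}
The system is \emph{sound} if, for every test $(Z,s)$ and every $s$-monotone map $f\subseteq Z$, the set $\{\delta\mid a_\delta\in\dom f\}$ is nonstationary.
\end{definition}

Note that $-X_c=X_{c^*}$. Soundness is a selective form of Notaro's nonstationary $2$-entangledness \cite{Not}: only the monotone maps listed by the tests are restricted. If the system is sound, $M$ is a model containing it and a test $(Z,s)$, and $\delta=M\cap\omega_1$, then $\delta$ belongs to every club in $M$. Therefore
\begin{equation}\label{eq:sound}
\text{if $(a_\delta,y)\in Z$, then no $s$-monotone map in $M$ sends $a_\delta$ to $y$.}
\end{equation}

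\begin{lemma}\label{lem:exists}
Under $\CH$ there is a sound anchor system.
\end{lemma}
\begin{proof}
Under $\CH$ there is a $2$-entangled set $E$ of $\aleph_1$ positive reals \cite{Tod85}. That is, every monotone map contained in $E^2$ and without fixed points is countable. Choose the $a_\delta,a'_\delta$ in $E$, and choose the $S_p$ arbitrarily. Tests of kind (i) are then passed. Let $f\subseteq Z$ be increasing, with $Z$ of kind (ii). Since $a_\delta\notin X_b$ for $\delta\in S_p$, the part of $f$ with positive values has no fixed point, and so is countable. The part with negative values, multiplied by $-1$, is a decreasing map in $E^2$. It has at most one fixed point, so it is countable too.
\end{proof}

From now on an anchor system is fixed. For $X\subseteq\R$ of size $\aleph_1$, let
\[
\tau(X)=\bigcap\{b\in\cB\mid X\sle X_b\}\in\Cl(T),
\]
the empty intersection being $T$. We aim to make $\tau$ a complete invariant, that is, to force:
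\begin{equation}\tag{E}\label{eq:E}
\text{for all $X,Y\subseteq\R$ of size $\aleph_1$, if $\tau(X)\subseteq\tau(Y)$ then $X\sle Y$.}
\end{equation}

\begin{lemma}\label{lem:suffices}
Suppose that the system is sound and that $\MA$ and \eqref{eq:E} hold. Then $\ARS$ fails and $K^H\cong\Cl(T)$.
\end{lemma}
\begin{proof}
By the tests of kind (i), the map $a_\delta\mapsto a'_\delta$ is not a countable union of monotone maps. So $\ARS$ fails.

Clearly $X\sle Y$ implies $\tau(X)\subseteq\tau(Y)$, and $\tau(-X)=\tau(X)^*$. By \eqref{eq:E} and Lemma~\ref{lem:MA}, it remains to see that $\tau(X_c)=c$ for closed $c$. If $c\subseteq b\in\cB$, then $X_c\subseteq X_b$. Hence $\tau(X_c)\subseteq c$. If $p\in c$ and $b\in\cB_p$, then $X_c\not\sle X_b$, because $S_p$ is not a countable union of nonstationary sets. Hence $c\subseteq\tau(X_c)$.
\end{proof}

A poset \emph{preserves soundness} if it forces that the system is sound. We verify this by the following criterion.

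\begin{lemma}\label{lem:criterion}
Let $\cQ$ be a poset. Suppose that the following holds for some large $\theta$ and club many countable $M\prec H(\theta)$, with $\delta=M\cap\omega_1$:
\begin{quote}
if $(Z,s)\in M$ is a test, $(a_\delta,y)\in Z$, $y\notin M$, $q\in\cQ$, and $(q,(a_\delta,y))\in A\in M$, then there are $(q',z'),(q'',z'')\in A$ such that $q',q''$ are compatible conditions and $z'\mathrel{\Gamma_{-s}}z''$.
\end{quote}
Then $\cQ$ is ccc and preserves soundness.
\end{lemma}
\begin{proof}
Given conditions $q_\xi$ ($\xi<\omega_1$), apply the hypothesis to a test of kind (i), the set $A=\{(q_\xi,(a_\xi,a'_\xi))\mid\xi<\omega_1\}$, and $q=q_\delta$. We get $\xi\ne\eta$ with $q_\xi,q_\eta$ compatible. So $\cQ$ is ccc.

Let $(Z,s)$ be a test and $\dot f$ a name for an $s$-monotone subset of $Z$. Take $M$ as in the hypothesis containing these objects, and suppose that $q\Vdash(a_\delta,y)\in\dot f$. By the ccc, $y$ has only countably many possible preimages under $\dot f$. Since $a_\delta\notin M$, it follows that $y\notin M$. The hypothesis, applied to $A=\{(q',z')\mid q'\Vdash z'\in\dot f\}$, now contradicts the $s$-monotonicity of $\dot f$. Thus $\Vdash a_\delta\notin\dom\dot f$ for club many $\delta$.
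\end{proof}

The next two proofs use $\CH$ in the same way. We fix a continuous $\in$-chain $\langle M_\alpha\mid\alpha<\omega_1\rangle$ of countable elementary submodels of $H(\aleph_2)$, with the system, $T$, $\cB$, and the data of the proposition in $M_0$. By $\CH$, the chain covers $\R$. A real $x\notin M_0$ has \emph{height} $\hgt(x)=\alpha$ if $x\in M_{\alpha+1}\setminus M_\alpha$. If $\alpha=M_\alpha\cap\omega_1$, then $a_\alpha$ and $a'_\alpha$ have height $\alpha$.

Suppose that $M\prec H(\theta)$ is countable and contains the chain, and let $\delta=M\cap\omega_1$. Then $\delta=M_\delta\cap\omega_1$, and $M$ and $M_\delta$ contain the same reals, tests, and members of $T$ and $\cB$. In particular, genericity over $M$ and over $M_\delta$ coincide.

\begin{proposition}\label{prop:embed}
Assume $\CH$, and let the system be sound. Let $X,Y\subseteq\R$ have size $\aleph_1$, with $\tau(X)\subseteq\tau(Y)$. Then some ccc poset of size $\aleph_1$ preserves soundness and forces $X\sle Y$.
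\end{proposition}
\begin{proof}
Let $p\in T\cap M_\alpha$. Call a real \emph{$p$-large over $M_\alpha$} if it is not in the domain of any increasing map in $M_\alpha$ whose range is contained in some $X_b$ with $b\in\cB_p$. Such a real lies outside $M_\alpha$. We need four observations.
\begin{enumerate}[label=(L\arabic*)]
\item If $\alpha=M_\alpha\cap\omega_1\in S_p$, then $a_\alpha$ is $p$-large over $M_\alpha$. This is \eqref{eq:sound}.
\item The image of a $p$-large real under an increasing map in $M_\alpha$ is $p$-large, and its image under a decreasing map in $M_\alpha$ is $p^*$-large. For this, compose maps and use $-X_b=X_{b^*}$.
\item If some $x\in X$ is $p$-large over $M_\alpha$, then $p\in\tau(X)$. Otherwise $M_\alpha$ would contain a witness to $X\sle X_b$ for some $b\in\cB_p$.
\item If $p\in\tau(Y)$, then some $y\in Y$ of height $\alpha$ is $p$-large over $M_\alpha$. Indeed, if no element of $Y$ were $p$-large, the countable directedness of $\cB_p$ would give $Y\sle X_b$ for some $b\in\cB_p$. By elementarity, $y$ can be found in $M_{\alpha+1}$.
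\end{enumerate}

Let $X'=X\setminus M_0$. Fix an injection $\beta$ from $X'$ into the countable successor ordinals with $\beta(x)>\hgt(x)$. By recursion on $\alpha$ we define an injection $g:X'\to Y$ with $\hgt(g(x))=\beta(x)$, and we give labels from $T$ to some reals. We maintain that a real of height $\alpha$ with label $p$ is $p$-large over $M_\alpha$, where $p\in M_\alpha$.

At stage $\alpha$, we first label at most one real of height $\alpha$.
\begin{itemize}
\item If $\alpha=M_\alpha\cap\omega_1\in S_p$ and $p\in M_\alpha$, give $a_\alpha$ the label $p$.
\item If $\alpha=\beta(x)$ and $x$ has label $p$, then $p\in\tau(X)\subseteq\tau(Y)$ by (L3). Choose $g(x)\in Y$ as in (L4) and give it the label $p$.
\item If $\alpha=\beta(x)$ and $x$ has no label, let $g(x)$ be any element of $Y$ of height $\alpha$.
\end{itemize}
Next, if a real $u$ has just received the label $p$, give the label $p$ to its images under the increasing maps in $M_\alpha$, and the label $p^*$ to its images under the decreasing ones. No conflict arises: an increasing and a decreasing map share at most one point, and if both maps are in $M_\alpha$, so is that point. By (L1) and (L2), the requirement on labels is maintained.

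Let $\cQ$ consist of the finite partial functions $q$ from $X'$ to $\omega$ such that $g$ is increasing on each $q^{-1}(n)$, ordered by reverse inclusion. It forces that $g$ is $\sigma$-increasing, and hence that $X\sle Y$.

We check the criterion of Lemma~\ref{lem:criterion}. Let $M$ contain the chain and all the objects just defined, and let $\delta,Z,s,y,q,A$ be as in the criterion. Put
\[
D=\dom(q)\setminus M,\qquad E=D\cup g[D]\cup\{a_\delta,y\}.
\]
All elements of $E$ have height at least $\delta$.

\begin{claim}\label{claim:signs}
There is $\varepsilon:E\to\{\pm1\}$, admissible over $M$, such that $\varepsilon(g(x))=\varepsilon(x)$ for all $x\in D$ and $\varepsilon(a_\delta)\varepsilon(y)=-s$.
\end{claim}
\begin{proof}
Let $E_\alpha$ be the set of elements of $E$ of height $\alpha$. Suppose that we choose, for each nonempty $E_\alpha$, a function $\varepsilon_\alpha$ on it that is admissible over $M_\alpha$. Go through these $\alpha$ in increasing order. Whenever $\alpha=\beta(x)$ with $x\in D$, replace $\varepsilon_\alpha$ by $-\varepsilon_\alpha$ if this is needed to make the sign of $g(x)$ equal to that of $x$. This is possible because $\beta$ is injective and $\beta(x)>\hgt(x)$. By Lemma~\ref{lem:generic}(1), the union $\varepsilon$ of the resulting functions is admissible over $M_\delta$, hence over $M$. It remains to make the initial choices so that $\varepsilon(a_\delta)\varepsilon(y)=-s$.

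Start from $y$. As long as the height of the current real is $\beta(x)$ for some $x\in D$, pass to $x$. Listing the reals obtained by increasing height, we get $x_0,\dots,x_k=y$, of heights $\alpha_0<\dots<\alpha_k$, such that
\[
x_i\in D\ \text{ and }\ \alpha_{i+1}=\beta(x_i)\quad(i<k),\qquad \alpha_0\notin\beta[D].
\]
Note that $\delta\notin\beta[D]$, as $\delta$ is a limit ordinal.

If $\alpha_0\neq\delta$, then replacing $\varepsilon_{\alpha_0}$ by its negative at the outset changes the final value of $\varepsilon(y)$ and not that of $\varepsilon(a_\delta)$. So one of the two choices works.

Suppose that $\alpha_0=\delta$. Let $u_0=a_\delta$ and $u_{i+1}=g(x_i)$, so that $u_i,x_i\in E_{\alpha_i}$. Since $\varepsilon(u_{i+1})=\varepsilon(x_i)$, we have
\[
\varepsilon(a_\delta)\varepsilon(y)=\prod_{i\le k}\varepsilon_{\alpha_i}(u_i)\,\varepsilon_{\alpha_i}(x_i),
\]
and no factor is affected by the replacements. Assume towards a contradiction that the product is $s$ for all initial choices. Admissible functions on $\{u_i,x_i\}$ extend to $E_{\alpha_i}$. Hence the $i$th factor has the same value $s_i$ for all of them, and $\prod_i s_i=s$. By Lemma~\ref{lem:pair}, some $s_i$-monotone map in $M_{\alpha_i}$ sends $u_i$ to $x_i$.

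If the test is of kind (i), then $y=a'_\delta$ has height $\delta$. So $k=0$, and \eqref{eq:sound} is contradicted. If the test is of kind (ii), given by $p$ and $b$, then $p,b\in M_\delta$ and $u_0$ has label $p$. By induction on $i$, the real $x_i$ has label $p$ if $s_0\cdots s_i=1$ and label $p^*$ otherwise. As $s=1$, the real $y$ has label $p$, so it is $p$-large over $M_{\alpha_k}$. But $y\in X_b$, and the identity map of $X_b$ is in $M_{\alpha_k}$. This is a contradiction.
\end{proof}

Choose pairwise disjoint rational intervals $I_e\ni e$ ($e\in E$) that miss $\dom(q)\cap M$. Let $A'$ be the set of $v\in\prod_{e\in E}I_e$ such that:
\begin{itemize}
\item $v_x\in X'$ and $g(v_x)=v_{g(x)}$ for all $x\in D$;
\item $q_v=(q\cap M)\cup\{(v_x,q(x))\mid x\in D\}$ is a condition;
\item $(q_v,(v_{a_\delta},v_y))\in A$.
\end{itemize}
Then $A'\in M$ and $\langle e\mid e\in E\rangle\in A'$. So there are $v<_\varepsilon w$ in $A'$, with $\varepsilon$ as in Claim~\ref{claim:signs}. The points $(v_{a_\delta},v_y)$ and $(w_{a_\delta},w_y)$ are $\Gamma_{-s}$-related.

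To see that $q_v\cup q_w$ is a condition, we only have to compare $v_x$ with $w_{x'}$ for $x,x'\in D$ with $q(x)=q(x')$. If $x\ne x'$, then $g$ is increasing on $\{v_x,w_{x'}\}$ because it is increasing on $\{x,x'\}$ and the intervals are disjoint. If $x=x'$, this follows from $\varepsilon(x)=\varepsilon(g(x))$.
\end{proof}

The next two statements are the counterparts of the two preservation results in \cite{Not}. The poset is Todor\v{c}evi\'{c}'s \cite{Tod89}, with its vertices placed as in \cite{MooOCA,Not}.

\begin{proposition}\label{prop:clique}
Assume $\CH$, and let the system be sound. For every uncountably chromatic open graph $G$ on a space $S$, some ccc poset of size $\aleph_1$ preserves soundness and adds an uncountable $G$-clique.
\end{proposition}
\begin{proof}
For each countable successor ordinal $\alpha$, choose $x_\alpha\in S\cap M_{\alpha+1}$ that is $G$-generic over $M_\alpha$. These points are distinct. Let $\cQ$ be the poset of finite $G$-cliques consisting of such points. It suffices to verify the criterion of Lemma~\ref{lem:criterion}. Indeed, $\cQ$ is then ccc, so some condition forces the generic clique to be uncountable, and we restrict to that condition.

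Let $M,\delta,Z,s,y,q,A$ be as in the criterion, with the chain and $\langle x_\alpha\rangle$ in $M$. Write $q\setminus M=\{x_\alpha\mid\alpha\in\Lambda\}$. All members of $\Lambda$ are above $\delta$. We claim that
\[
(\langle x_\alpha\mid\alpha\in\Lambda\rangle,(a_\delta,y))\text{ is $(G^\Lambda\times\Gamma_{-s})$-generic over $M$.}
\]
If $\hgt(y)=\delta$, then $(a_\delta,y)$ is $\Gamma_{-s}$-generic over $M_\delta$ by \eqref{eq:sound} and Lemma~\ref{lem:pair}. The claim then follows from Lemma~\ref{lem:generic}(1).

Suppose that $\hgt(y)=\gamma>\delta$. If $\gamma\in\Lambda$, Lemma~\ref{lem:generic}(2) gives $t\in\{\pm1\}$ such that $(x_\gamma,y)$ is $(G\times{<_t})$-generic over $M_\gamma$. If $\gamma\notin\Lambda$, let $t=1$; then $y$ is $<_t$-generic over $M_\gamma$. The real $a_\delta$ is $<_{-st}$-generic over $M_\delta$, and Lemma~\ref{lem:generic}(1) again gives the claim.

Choose basic open sets $U_\alpha\ni x_\alpha$ ($\alpha\in\Lambda$) with $U_\alpha\times U_{\alpha'}\subseteq G$ for $\alpha\ne\alpha'$. Consider the set of pairs $(v,z)$ such that $v\in\prod_{\alpha\in\Lambda}U_\alpha$, the set $q_v=(q\cap M)\cup\{v_\alpha\mid\alpha\in\Lambda\}$ is a condition, and $(q_v,z)\in A$. This set is in $M$. By the claim, it has two $(G^\Lambda\times\Gamma_{-s})$-related members $(v,z)$ and $(w,z')$. Then $q_v\cup q_w$ is a clique, as required.
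\end{proof}

\begin{lemma}\label{lem:explicit}
Let the system be sound, and let $\mathcal R$ be a ccc poset that does not preserve soundness. Then there is an uncountably chromatic open graph such that any uncountable clique of it, in any forcing extension, yields an uncountable antichain of $\mathcal R$.
\end{lemma}
\begin{proof}
Fix a test $(Z,s)$, a name $\dot f$, and a condition $r$ forcing that $\dot f\subseteq Z$ witnesses the failure of soundness. For stationarily many $\delta$ we can choose $r_\delta\le r$ and $y_\delta$ with $r_\delta\Vdash(a_\delta,y_\delta)\in\dot f$. Let $W\subseteq Z$ be the set of these pairs $(a_\delta,y_\delta)$, and consider the graph $\Gamma_{-s}$ on $W$. Adjacent points correspond to incompatible conditions.

Conditions $r_\delta$ with the same $y_\delta$ are also pairwise incompatible. So every horizontal or vertical line meets $W$ in a countable set. By Lemma~\ref{lem:weak}, a free set $R\subseteq W$ differs from the $s$-monotone map $R^\circ$ by a countable set. Hence $\{\delta\mid(a_\delta,y_\delta)\in R\}$ is nonstationary, and countably many free sets cannot cover $W$.
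\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
After a $\sigma$-closed forcing, we may assume $\CH$, $2^{\aleph_1}=\aleph_2$, and $\diamondsuit(\{\alpha<\omega_2\mid\operatorname{cof}\alpha=\omega_1\})$. Fix a sound system. We define a finite support iteration of length $\omega_2$ of ccc posets of size at most $\aleph_1$, each preserving soundness. Thus $\CH$ holds at all intermediate stages.

At a stage of cofinality $\omega_1$, if the diamond sequence guesses a name for an uncountably chromatic open graph, we use Proposition~\ref{prop:clique}. At the other stages, a bookkeeping function presents each of the following objects cofinally often.
\begin{itemize}
\item A pair $X,Y\subseteq\R$ of sets of size $\aleph_1$. If $\tau(X)\subseteq\tau(Y)$ at this stage, we use Proposition~\ref{prop:embed}.
\item A ccc poset $\mathcal R$ of size at most $\aleph_1$. If it preserves soundness, we force with it. Otherwise we destroy its ccc by Lemma~\ref{lem:explicit} and Proposition~\ref{prop:clique}.
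\end{itemize}
In all remaining cases the iterand is trivial.

Soundness persists at limit stages $\alpha\le\omega_2$. Let $(Z,s)$ be a test and let $f\subseteq Z$ be $s$-monotone at stage $\alpha$. If $\operatorname{cof}\alpha=\omega$, then $f$ is a countable union of maps from earlier stages, since supports are finite and $Z$ is in the ground model. If $\operatorname{cof}\alpha>\omega$, then $\overline f$ is coded at an earlier stage, and we use \eqref{eq:code}. In both cases the induction hypothesis applies.

In the final model, $\OCA$ holds by the standard reflection argument \cite[p.~142]{Vel}. That argument needs only that an uncountable clique is added to each uncountably chromatic graph guessed by the diamond sequence. A poset of size $\aleph_1$ that is ccc in the final model never had its ccc destroyed, so we forced with it cofinally often. This gives $\MA$. Finally, let $X,Y$ have size $\aleph_1$. Since $|\cB|\le\aleph_1$, witnesses to all true statements $X\sle X_b$ and $Y\sle X_b$ appear by some stage below $\omega_2$. From then on $\tau(X)$ and $\tau(Y)$ have their final values. Hence \eqref{eq:E} holds, and Lemma~\ref{lem:suffices} completes the proof.
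\end{proof}

\section{The converse}\label{sec:converse}

We now show that $\MA+\OCA$ imposes strong laws on $\mathcal L$. They all come from one selection lemma. The graph used in its proof is modeled on the one by which Moore derives $\mathsf{OCA}_\infty$ from $\OCA$ \cite{MooOCA}. Fix a large regular $\theta$. Call $W\subseteq\R^2$ \emph{ascending over $M$} if every tuple in $W^l$ is $(\Gamma_1)^l$-generic over $M$, for every $l<\omega$.

\begin{lemma}\label{lem:select}
Assume $\MA+\OCA$. For $\xi<\omega_1$, let $\cW_\xi$ be a family of $\sigma$-increasing sets of size at most $\aleph_1$. Suppose that, for each $\xi$ and club many countable $M\prec H(\theta)$, some member of $\cW_\xi$ is ascending over $M$. Then there are an uncountable $\Xi\subseteq\omega_1$ and sets $W_\xi\in\cW_\xi$ $(\xi\in\Xi)$ whose union is $\sigma$-increasing.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the space of compact subsets of $\R^2$ with the Vietoris topology, in which $\emptyset$ is isolated. As basic open sets we take the sets
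\[
\{K\in\mathcal K\mid K\subseteq U_1\cup\dots\cup U_l\text{ and $K$ meets each }U_i\},
\]
where $l\ge0$ and the $U_i$ are bounded open rational boxes. Each basic open set is closed under unions of two members. Declare $(r,\vec K)$ and $(r',\vec K')$ in $2^\omega\times\mathcal K^\omega$ adjacent if
\[
r\neq r'\quad\text{and}\quad K_n\times K'_n\subseteq\Gamma_1\text{ for all $n$ with }r{\upharpoonright}n=r'{\upharpoonright}n.
\]
By compactness, this graph is open.

Fix distinct $r_\xi\in2^\omega$. Let $S$ be the set of points $(r_\xi,\langle\overline{f_n}\mid n<\omega\rangle)$, where the $f_n$ are bounded increasing maps and $\bigcup_nf_n\in\cW_\xi$. Fix such a representation for each point of $S$. An uncountable clique in $S$ proves the lemma. Indeed, its members have distinct indices $\xi$. Moreover, for each $n$ and $t\in2^n$, the union of the maps $f_n$ of those members whose first coordinate extends $t$ is increasing.

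By $\OCA$, it therefore suffices to show that $S$ is not covered by closed free sets $C_k\subseteq2^\omega\times\mathcal K^\omega$ ($k<\omega$). Let $M$ be a model containing $\langle C_k\rangle$ and $\langle r_\xi\rangle$, and let $\xi=M\cap\omega_1$, so that $r_\xi\notin M$. Choose a model $N$ with $M,\xi\in N$ and a set $W\in\cW_\xi$ ascending over $N$. Write $W=\bigcup_nh_n$, where the $h_n$ are increasing maps and each is listed infinitely often.

\begin{claim}\label{claim:finite}
If $F_n\subseteq h_n$ is finite for $n<m$, then $(r_\xi,\langle F_0,\dots,F_{m-1},\emptyset,\emptyset,\dots\rangle)$ belongs to no $C_k$.
\end{claim}
\begin{proof}
List $F_0,\dots,F_{m-1}$ consecutively as a tuple $w\in W^l$. Choose rational boxes $U_j\ni w_j$ such that $U_j\times U_{j'}\subseteq\Gamma_1$ whenever $j\ne j'$ are positions from the same $F_n$. Grouping coordinates in the same way, each $(r,v)\in2^\omega\times\prod_jU_j$ determines a point of $2^\omega\times\mathcal K^\omega$. Let $A\in M$ be the set of those $(r,v)$ whose point is in $C_k$. By Lemma~\ref{lem:generic}(1), $(r_\xi,w)$ is $({\neq}\times(\Gamma_1)^l)$-generic over $M$. If it were in $A$, then $A$ would contain two related members, and these would determine adjacent points of $C_k$.
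\end{proof}

Consider the poset of sequences $\langle(F_n,O_n)\mid n<m\rangle$, where $F_n\subseteq h_n$ is finite and $O_n\subseteq\mathcal K$ is a basic open set with $F_n\in O_n$. An extension may increase $m$, enlarge the $F_n$, and shrink the $O_n$. Conditions with the same sequence of open sets are compatible, so the poset is ccc. Any point of $W$ can be put into some new $F_n$. By Claim~\ref{claim:finite}, for each $k$ the conditions with
\[
\Big(\{r_\xi\}\times\prod_{n<m}\overline{O_n}\times\mathcal K^{\omega\setminus m}\Big)\cap C_k=\emptyset
\]
are dense.

Take a filter meeting these $\aleph_1$ dense sets, and let $f_n\subseteq h_n$ be the union of the sets $F_n$ occurring in it. Then $f_n$ is bounded and $\bigcup_nf_n=W$. The compact set $\overline{f_n}$ is the limit in $\mathcal K$ of these finite sets, so $\overline{f_n}\in\overline{O_n}$ for each $O_n$ occurring in the filter. Hence $(r_\xi,\langle\overline{f_n}\rangle)$ is a point of $S$ outside every $C_k$.
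\end{proof}

\begin{proposition}\label{prop:laws}
Assume $\MA+\OCA$.
\begin{enumerate}
\item If $Y_i\subseteq\R$ $(i<\omega_1)$ are uncountable, then some uncountable $X$ satisfies $X\sle Y_i$ for all $i$.
\item If $|X_i|\le\aleph_1$ and $X_i\sle Y$ for all $i<\omega_1$, then there are countable sets $N_i$ such that $\bigcup_i(X_i\setminus N_i)\sle Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Fix distinct reals $x_\eta$ ($\eta<\omega_1$). Let $\cW_\xi$ consist of the countable sets $\{(x_\eta,y_i)\mid i<\xi\}$ with $\eta\ge\xi$ and $y_i\in Y_i$. Given a model $M$ containing $\xi$ and the two sequences, take an $\in$-chain of models $M=M_0\in M_1\in\cdots$. Choose $x_\eta\in M_1\setminus M_0$, and choose $y_i\in Y_i\cap M_{n_i+1}\setminus M_{n_i}$ with distinct $n_i\ge1$. By Lemma~\ref{lem:generic}(1), any tuple consisting of $x_\eta$ and finitely many $y_i$ is generic over $M$ for the coordinatewise order $<$. So the corresponding member of $\cW_\xi$ is ascending over $M$.

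Take $W_\xi$ ($\xi\in\Xi$) from Lemma~\ref{lem:select}, and let $X$ be the projection of their union to the first axis. It is uncountable. For each $i$, all but countably many points of $X$ lie in the projection of the $\sigma$-increasing set $\bigcup_\xi W_\xi\cap(\R\times Y_i)$. Hence $X\sle Y_i$.

(2) Choose increasing maps $f_{i,n}\subseteq X_i\times Y$ with $X_i=\bigcup_n\dom f_{i,n}$. Let $\cW_\xi$ consist of the co-countable subsets of $R_\xi=\bigcup_{i<\xi}\bigcup_nf_{i,n}$. If $M$ contains $\xi$ and $\langle f_{i,n}\rangle$, then $R_\xi\setminus M$ is ascending over $M$. To see this, let $w\in A\in M$ be a tuple of its points, and pick maps $f_j\in M$ from our list with $w_j\in f_j$. There is $w'\in A\cap M$ with $w'_j\in f_j$ for all $j$. Then $w_j\neq w'_j$, so $w_j\mathrel{\Gamma_1}w'_j$ for all $j$.

Apply Lemma~\ref{lem:select}. For each $i$, choose $\xi\in\Xi$ above $i$, and let $N_i$ be the set of points of $X_i$ outside the projection of $W_\xi$.
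\end{proof}

The following consequence is close to results in \cite{ARS}, and we claim no novelty for it.

\begin{corollary}\label{cor:ARSBA}
$\MA+\OCA+\ARS$ implies $\BA$.
\end{corollary}
\begin{proof}
Let $X,Y$ have size $\aleph_1$, and take an uncountable $Z$ with $Z\sle Y$ and $Z\sle-Y$. An injection from $X$ into $Z$ is a countable union of monotone maps. So $X\sle Z\cup(-Z)\sle Y$. Now use Lemma~\ref{lem:MA}.
\end{proof}

\begin{theorem}\label{thm:converse}
Assume $\MA+\OCA$ and $|K^H|\le\aleph_1$. Then $K^H$ is a scattered complete lattice in which every element is a join of $\sigma$-prime elements.
\end{theorem}
\begin{proof}
We work with $\mathcal L$. By Proposition~\ref{prop:laws}(1) it has a least element $0$. Put $[X]=0$ for countable $X$. Countable joins exist and are given by unions. By pulling back along embeddings, we see that
\begin{equation}\label{eq:split}
\text{if }[X]\le\bigvee_na_n,\text{ then }X=\bigcup_nX_n\text{ for some sets }X_n\text{ with }[X_n]\le a_n.
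\end{equation}
In particular, $a\wedge\bigvee_na_n=\bigvee_n(a\wedge a_n)$ once meets are known to exist.

\begin{claim}
$\mathcal L$ is a complete lattice.
\end{claim}
\begin{proof}
List a nonempty subset of $\mathcal L$ as $[X_i]$ ($i<\omega_1$), with $|X_i|=\aleph_1$. It has the upper bound $[\bigcup_iX_i]$. List all its upper bounds as $b_j$ ($j<\omega_1$). For each $j$, Proposition~\ref{prop:laws}(2) gives countable sets $N^j_i$ with $[\bigcup_i(X_i\setminus N_i^j)]\le b_j$. Let
\[
X=\bigcup_i\Big(X_i\setminus\bigcup_{j\le i}N_i^j\Big).
\]
Then $[X]$ is an upper bound. For each $j$ we have $X\subseteq\bigcup_{i<j}X_i\cup\bigcup_i(X_i\setminus N^j_i)$, so $[X]\le b_j$.
\end{proof}

\begin{claim}\label{claim:coframe}
If $d\le c\vee e_i$ for all $i<\omega_1$, then $d\le c\vee\bigwedge_ie_i$.
\end{claim}
\begin{proof}
Let $d=[X]$. By \eqref{eq:split}, write $X=C_i\cup E_i$ with $[C_i]\le c$ and $[E_i]\le e_i$. Choose countable $N_i$ such that $C=\bigcup_i(C_i\setminus N_i)$ has $[C]\le c$. For each $i$ we have $X\setminus C\subseteq E_i\cup N_i$. Hence $[X\setminus C]\le\bigwedge_ie_i$.
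\end{proof}

A complete lattice containing a copy of $\Q$ has at least $2^{\aleph_0}>\aleph_1$ elements. So $\mathcal L$ is scattered.

Finally, let $a\not\le b$. We find a $\sigma$-prime $p\le a$ with $p\not\le b$. Since $\mathcal L$ is scattered, there are $c,d$ with $a\wedge b\le c<d\le a$ and no element strictly between $c$ and $d$. Let
\[
p=\bigwedge\{e\mid d\le c\vee e\}.
\]
Then $p\le d$, and $d\le c\vee p$ by Claim~\ref{claim:coframe}. Hence $p\not\le c$, and so $p\not\le b$. Suppose that $p\le\bigvee_ne_n$. Then $p=\bigvee_n(p\wedge e_n)$, so $p\wedge e_n\not\le c$ for some $n$. This forces $c\vee(p\wedge e_n)=d$, and therefore $p\le e_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If (a) holds, then (b) holds in the extension by Theorem~\ref{thm:converse}. Joins of ground model subsets of $L$ are absolute, and an element that is $\sigma$-prime in the extension is $\sigma$-prime in the ground model. So (b) holds in the ground model.

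Assume (b). Let $T$ be the set of $\sigma$-prime elements of $L$, and let $T_a=\{p\in T\mid p\le a\}$. The map $a\mapsto T_a$ is an order embedding. It sends $0$ to $\emptyset$, meets to intersections, and countable joins to unions. So the sets $T_a$ are the closed sets of a P-space, on which the involution of $L$ acts, and $\Cl(T)\cong L$. By Theorem~\ref{thm:main}, it suffices to show that no forcing adds a new intersection of sets $T_a$.

Suppose that some condition forces $\dot c$ to be such a new set. Then $\dot c$ is forced to be downward closed in $T$, and no stronger condition decides it entirely. Build a binary tree of conditions $r_t$ and points $p_t\in T$ ($t\in2^{<\omega}$) with $r_{t0}\Vdash p_t\notin\dot c$ and $r_{t1}\Vdash p_t\in\dot c$. Let $P=\{p_t\mid t\in2^{<\omega}\}$. For $x\in2^\omega$, the downward closure of $\{p_{x\upharpoonright n}\mid x(n)=1\}$ in $P$ omits every $p_{x\upharpoonright n}$ with $x(n)=0$. So $P$ has uncountably many downward closed subsets.

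By a theorem of Bonnet \cite{Bon}, a countable scattered partial order without infinite antichains has only countably many downward closed subsets. Hence $P$ contains an infinite set of pairwise incomparable elements. These are $\sigma$-prime, so the joins of its subsets form a copy of $(\mathcal P(\omega),\subseteq)$ in $L$. Then $L$ is not scattered, a contradiction.
\end{proof}

\section{Fragments of \texorpdfstring{$\mathsf{PFA}$}{PFA}}\label{sec:pfa}

The second part of Theorem~\ref{thm:main} will follow from the next proposition. Its proof uses finite chains of models as side conditions at limit stages. The method is a variant of Neeman's iteration \cite{Nee}, which is used in \cite{CZ,GT} for related preservation theorems. We give a self-contained version, in the Boolean algebraic language of \cite{VAS}.

\begin{proposition}\label{prop:FA}
Let $\kappa$ be supercompact and let the system be sound. In some proper forcing extension, the system is sound and the forcing axiom holds for all proper posets that preserve soundness.
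\end{proposition}
\begin{proof}
Fix a Laver function $F:\kappa\to V_\kappa$ \cite{Lav}. We build complete Boolean algebras $\BB_\alpha$ ($\alpha\le\kappa$), each a complete subalgebra of the later ones, starting with $\BB_0=\{0,1\}$. Let $\pi_\beta(b)$ be the least element of $\BB_\beta$ above $b$. Thus $\pi_\beta(b\wedge c)=\pi_\beta(b)\wedge c$ for $c\in\BB_\beta$.

Let $\sigma_\alpha$ be the record of the whole construction up to and including $\BB_\alpha$; it includes $\langle H_\beta\mid\beta<\alpha\rangle$. Let $H_\alpha=H(\beth_\omega(|\mathrm{trcl}(\sigma_\alpha)|)^+)$. An \emph{$\alpha$-model} is a countable $M\prec H_\alpha$ with $\sigma_\alpha\in M$. If $\beta\in M\cap\alpha$, then $M\cap H_\beta$ is a $\beta$-model. For a countable set $M$ put
\[
\gen_\alpha(M)=\bigwedge\Big\{\bigvee(E\cap M)\ \Big|\ E\in M\text{ is a predense subset of }\BB_\alpha\Big\}.
\]
For a finite family $\cN$ put $\gen_\alpha(\cN)=\bigwedge_{M\in\cN}\gen_\alpha(M)$. Note that $\gen_\alpha(M)\le\gen_\beta(M)=\gen_\beta(M\cap H_\beta)$ for $\beta\le\alpha$.

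We prove by induction that $\BB_\alpha$ preserves soundness and that
\begin{equation}\tag{$*_\alpha$}
\pi_\beta(b\wedge\gen_\alpha(M))=\pi_\beta(b)\wedge\gen_\beta(M)
\end{equation}
for all $\alpha$-models $M$, all $\beta\in M\cap\alpha$, and all $b\in M\cap\BB_\alpha$. For $\beta=0$ this says that $\BB_\alpha$ is proper. The inequality $\le$ is trivial. It suffices to prove $\ge$ for $b$ in a dense set $D\in M$, because $\pi_\beta(b)\wedge\gen_\beta(M)$ lies below the join of the $\pi_\beta(d)$ with $d\in D\cap M$ and $d\le b$.

\medskip\noindent\textbf{Successor stages.} Let $\dot\cQ_\alpha=F(\alpha)$ if this is a $\BB_\alpha$-name for a proper poset that preserves soundness, and let $\dot\cQ_\alpha$ be trivial otherwise. Let $\BB_{\alpha+1}$ be the completion of $\BB_\alpha*\dot\cQ_\alpha$. Let $M$ be an $(\alpha+1)$-model and $b\in M\cap\BB_{\alpha+1}$. If a generic $G_\alpha$ contains $\pi_\alpha(b)\wedge\gen_\alpha(M)$, then in the quotient $b$ has an $M[G_\alpha]$-generic extension, by properness. This gives $(*_{\alpha+1})$ for $\beta=\alpha$. The case $\beta<\alpha$ then follows from $(*_\alpha)$.

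\medskip\noindent\textbf{Limits $\gamma$ of countable cofinality.} Let $\vec\sigma=\langle\sigma_\beta,H_\beta\mid\beta<\gamma\rangle$ and $K_\gamma=H(|\mathrm{trcl}(\vec\sigma)|^+)$. A \emph{node} is a countable $N\subseteq K_\gamma$ such that $N\cap\gamma$ is cofinal in $\gamma$ and $N\cap H_\beta$ is a $\beta$-model for all $\beta\in N\cap\gamma$. It is \emph{full} if $\vec\sigma\in N\prec K_\gamma$. A \emph{chain} is a finite set of nodes $N_0\in\dots\in N_{n-1}$, all full except possibly $N_0$. The nodes of a chain $\cN$ increase under inclusion. Let $I(\cN)=N_0\cap\gamma$, and let $I(\emptyset)=\gamma$.

Let $\beta\le\beta'$ be in $I(\cN)$, and let $e\in\BB_{\beta'}$ belong to every node of $\cN$. Then $e\wedge\bigwedge_{i<j}\gen_{\beta'}(N_i)\in N_j$ for each $j<n$. Applying $(*_{\beta'})$ to the nodes from the last to the first, we get
\begin{equation}\label{eq:chain}
\pi_\beta(e\wedge\gen_{\beta'}(\cN))=\pi_\beta(e)\wedge\gen_\beta(\cN).
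\end{equation}

Let $D_\gamma$ be the set of pairs $(c,\cN)$ such that $\cN$ is a chain and, for some $\beta\in I(\cN)$, we have $c\in\BB_\beta$ and $c\wedge\gen_\beta(\cN)\ne0$. By \eqref{eq:chain} with $e=1$, this does not depend on the choice of $\beta\in I(\cN)$ with $c\in\BB_\beta$. Put $(c,\cN)\le(c',\cN')$ if $c\le c'$ and $\cN\supseteq\cN'$.

For such $\beta$ and for $c'\in\BB_\beta$, the pair $(c',\emptyset)$ is compatible with $(c,\cN)$ exactly when $c'\wedge c\wedge\gen_\beta(\cN)\neq0$. So $c'\mapsto(c',\emptyset)$ embeds each earlier algebra completely. We let $\BB_\gamma$ be the completion of $D_\gamma$, with these identifications. For $\beta$ as above we then have
\[
\pi_\beta(c,\cN)=c\wedge\gen_\beta(\cN).
\]

Let $M$ be a $\gamma$-model. Then $N=M\cap K_\gamma$ is a full node.

\begin{claim}\label{claim:amalg}
Let $t=(c,\cN)\in D_\gamma$ with $N\in\cN$. Let $\beta\in I(\cN)$ with $c\in\BB_\beta$, and let $G_\beta$ be a generic filter containing $\pi_\beta(t)$. There is $\Theta\subseteq D_\gamma$ in $M[G_\beta]$ such that $t\in\Theta$ and every member of $\Theta\cap M[G_\beta]$ is in $M$ and is compatible with $t$.
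\end{claim}
\begin{proof}
Since $\gen_\beta(M)\in G_\beta$, we have $M[G_\beta]\cap V=M$. Let $\Theta$ be the set of $(c',\cN')\in D_\gamma$ such that $\beta\in I(\cN')$, $c'\in\BB_\beta$, $\cN'\supseteq\cN\cap N$, and $c'\wedge\gen_\beta(\cN')\in G_\beta$. It is in $M[G_\beta]$ and contains $t$. If $(c',\cN')\in\Theta\cap M$, then $\cN'\subseteq N$. So $\cN\cup\cN'$ is a chain: it consists of $\cN'$, followed by $N$ and the nodes of $\cN$ above $N$. Also $c\wedge c'\wedge\gen_\beta(\cN\cup\cN')\in G_\beta$. Hence $(c\wedge c',\cN\cup\cN')$ is a common extension.
\end{proof}

Let $E\in M$ be a dense open subset of $D_\gamma$, and let $t\in E$ extend $(1,\{N\})$. By Claim~\ref{claim:amalg} and elementarity, $t$ is compatible with a member of $E\cap M$. Hence $(1,\{N\})\le\gen_\gamma(M)$.

Now let $d=(c,\cN)\in M\cap D_\gamma$ and $\beta\in M\cap\gamma$. Choose $\beta'\in M\cap I(\cN)$ above $\beta$ with $c\in\BB_{\beta'}$. By $(*_{\beta'})$, the pair $(c,\cN\cup\{N\})$ is a condition, and its projection to $\BB_\beta$ is
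\[
\pi_\beta\big(\pi_{\beta'}(d)\wedge\gen_{\beta'}(M)\big)=\pi_\beta(d)\wedge\gen_\beta(M).
\]
It lies below $d\wedge\gen_\gamma(M)$, so $(*_\gamma)$ holds.

To check soundness, let $(Z,s)$ be a test and $\dot f$ a name for an $s$-monotone subset of $Z$. Let $G_\gamma$ be generic and $f=\dot f^{G_\gamma}$. By density, $(1,\{N\})\in G_\gamma$ for some $M$ and $N$ as above with $\dot f,Z\in M$. Let $z\in f$. Choose $t\in G_\gamma\cap D_\gamma$ that extends $(1,\{N\})$ and forces $z\in\dot f$. Take $\beta$ and $\Theta$ as in Claim~\ref{claim:amalg}, with $G_\beta=G_\gamma\cap\BB_\beta$. Let
\[
R=\{z'\in Z\mid\text{some member of $\Theta$ forces }z'\in\dot f\}\in M[G_\beta].
\]
Then $z\in R$. By the claim, no point of $R\cap M[G_\beta]$ is $\Gamma_{-s}$-related to $z$. These points are dense in $R$ and $\Gamma_{-s}$ is open, so no point of $R$ is. Thus $z$ belongs to the set of points of $R$ that have no $\Gamma_{-s}$-neighbor in $R$. This is a $\Gamma_{-s}$-free set in $M[G_\beta]$.

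So $f$ is covered by the countably many $\Gamma_{-s}$-free subsets of $Z$ that lie in $M[G_\beta]$ for some $\beta\in M\cap\gamma$. By Lemma~\ref{lem:weak} and the induction hypothesis, $\{\delta\mid a_\delta\in\dom f\}$ is nonstationary.

\medskip\noindent\textbf{Limits $\alpha$ of uncountable cofinality.} Let $\BB_\alpha$ be the completion of $\bigcup_{\beta<\alpha}\BB_\beta$. Let $M$ be an $\alpha$-model, $\gamma=\sup(M\cap\alpha)$, and $N=M\cap\bigcup_{\beta<\gamma}H_\beta$. Then $N$ is a node for stage $\gamma$. It is not full, since $\gamma\notin N$, so it comes first in any chain containing it.

We show that $(1,\{N\})\le\gen_\alpha(M)$. Let $0\neq r\le(1,\{N\})$ in $\BB_\alpha$, and let $E\in M$ be predense. We may assume that $E\subseteq\bigcup_{\beta<\alpha}\BB_\beta$. Choose $t=(c,\cN)\le\pi_\gamma(r)$ with $N\in\cN$, and $\beta\in I(\cN)=M\cap\alpha$ with $c\in\BB_\beta$. The set $\pi_\beta[E]\in M$ is predense in $\BB_\beta$, and $\pi_\beta(t)\le\gen_\beta(M)$. So some $e\in E\cap M$ has $\pi_\beta(e)\wedge\pi_\beta(t)\neq0$. Take $\beta'\in M\cap\alpha$ above $\beta$ with $e\in\BB_{\beta'}$. By \eqref{eq:chain}, $c\wedge e\wedge\gen_{\beta'}(\cN)\ne0$. Hence $(c\wedge e,\cN)$ is a condition below both $e$ and $\pi_\gamma(r)$. As $e\in\BB_\gamma$, it follows that $e\wedge r\ne0$.

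Now let $\beta<\beta'$ be in $M\cap\alpha$ and let $0\ne e\in M\cap\BB_{\beta'}$. The condition $(e,\{N\})$ lies below $e\wedge\gen_\alpha(M)$, and by $(*_{\beta'})$ it projects to $\pi_\beta(e)\wedge\gen_\beta(M)$. This proves $(*_\alpha)$. By properness, every real added by $\BB_\alpha$ is added at an earlier stage. So soundness is preserved, by \eqref{eq:code}.

\medskip
The rest is the usual argument. Each $\BB_\alpha$ with $\alpha<\kappa$ has size less than $\kappa$, and direct limits are taken at all stages of uncountable cofinality. So $\BB_\kappa$ is $\kappa$-cc and equals $\bigcup_{\alpha<\kappa}\BB_\alpha$. Let $\dot\cQ$ name a proper poset that preserves soundness. Choose a sufficiently closed supercompactness embedding $j$ with critical point $\kappa$ and $j(F)(\kappa)=\dot\cQ$. Then $j(\BB_\kappa)$ begins with $\BB_\kappa*\dot\cQ$, and $j$ lifts to the $\BB_\kappa$-extension. The pointwise image of the $\cQ$-generic filter belongs to the target model, and it generates a filter meeting the images of any given $\aleph_1$ dense sets. Elementarity gives the forcing axiom for $\cQ$.
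\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Force $\CH$ with $\mathrm{Col}(\omega_1,2^{\aleph_0})$, fix a sound system, and pass to the extension given by Proposition~\ref{prop:FA}.

Proper posets that add no reals preserve soundness by \eqref{eq:code}. For Y-proper posets we use \cite[Theorem~4.1(3)]{CZ}. It implies that, for an open graph on a second countable space, every free set in a Y-proper extension is covered by countably many free sets from the ground model. Applied to $\Gamma_{-s}$ on $Z$, together with Lemma~\ref{lem:weak}, this shows that Y-proper posets preserve soundness. So both forcing axioms hold.

The poset $\mathrm{Col}(\omega_1,2^{\aleph_0})$ forces $\CH$ and adds no reals. Hence it preserves soundness, the values of $\tau$, and the uncountable chromaticity of open graphs. The forcing axiom therefore applies to this collapse followed by a poset from Proposition~\ref{prop:clique} or Proposition~\ref{prop:embed}. In the first case, $\aleph_1$ dense sets decide an enumeration of an uncountable clique, and we get $\OCA$. In the second case, $\aleph_1$ dense sets decide, for each point of $X$, its image and the index of a piece containing it. This gives \eqref{eq:E}.

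By $\OCA$ and Lemma~\ref{lem:explicit}, every ccc poset preserves soundness. So $\MA$ holds, and we conclude by Lemma~\ref{lem:suffices}.
\end{proof}

\end{document}
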